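\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Hone}{\mathrm{H}_1}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Weak type for matrix-valued kernels]{A short proof of the weak type
inequality for Calder\'on-Zygmund operators with matrix-valued kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, L\'opez-S\'anchez, Martell and Parcet proved that perfect dyadic CZO's
and Haar shifts with noncommuting kernels are of weak type $(1,1)$, once the
function is split into a row and a column part. We give a short proof of their
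theorem. A positive function is stopped at some height, the stopped function is
stopped again at half that height, and so on. Each step removes the real part
of a column atom, and the inequality follows from $L_2$-boundedness and a count
of supports. The argument also covers martingale transforms and paraproducts.
It extends to all noncommuting CZO's with H\"older smooth kernels, a case which
those authors left open.
\end{abstract}

\maketitle

\section*{Introduction}

A Calder\'on-Zygmund operator (CZO) with a \emph{noncommuting kernel} comes in
a column and a row version,
$$T_cf(x)=\int_{\R^n}k(x,y)f(y)\,dy,\qquad T_rf(x)=\int_{\R^n}f(y)k(x,y)\,dy.$$
Here $f$ and $k$ take values in a semifinite von Neumann algebra $(\M,\tau)$,
for instance a matrix algebra, and the formulas hold for almost every $x$
outside the support of $f$. Let $\A=L_\infty(\R^n)\bar\otimes\M$, with trace
$\varphi=\int\otimes\,\tau$. As in \cite{HLMP}, both maps are understood to be
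bounded on $L_2(\A)$ and modular:
$$T_c(fu)=T_c(f)u,\qquad T_r(uf)=uT_r(f)\qquad(u\in\M).$$

For scalar kernels the weak type $(1,1)$ inequality is due to Parcet \cite{Pa}.
His proof was simplified in \cite{Ca,CCP}, and weaker smoothness assumptions
are treated in \cite{LX,HWWX}. For matrix kernels even $L_p$-boundedness can
fail when $p\neq2$, see \cite[Section 6.1]{Pa}. Hong, L\'opez-S\'anchez, Martell
and Parcet \cite{HLMP} found a substitute for the following classes, the first
two of which they call \emph{dyadic}.

\begin{itemize}
\item[\textbf{a)}] \textbf{Perfect dyadic kernels.} The kernel is constant on
$Q\times R$ for every pair of disjoint dyadic cubes $Q,R$.

\item[\textbf{b)}] \textbf{Cancellative Haar shifts.} For fixed integers
$r,s\ge0$,
$$T_cf=\sum_{P\ \mathrm{dyadic}}\ \sum_{R,S}\alpha^P_{RS}
\Big(\int fh_S\Big)h_R,\qquad
\|\alpha^P_{RS}\|_\M\le\frac{\sqrt{|R||S|}}{|P|}.$$
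Here $R$ and $S$ run over the dyadic subcubes of $P$ lying $r$ and $s$
generations below it, and $h_Q$ is an $L_2$-normalized Haar function of $Q$.
In $T_r$ the coefficients act on the right.

\item[\textbf{c)}] \textbf{Generic kernels.} H\"ormander's condition
$\omega_1<\infty$ holds, where
$$\omega_i=\sup_{Q\ \mathrm{cube}}\ \sup_{y\in Q}\ \int_{\R^n\setminus2^iQ}
\|k(x,y)-k(x,c_Q)\|_\M\,dx$$
and $c_Q$ is the center of $Q$.
\end{itemize}
Their main theorem reads as follows. The space $\Hone(\A)$ is the dyadic Hardy
space of \cite{PX}, recalled in Paragraph \ref{Hardy}.

\begin{TheoA}[\cite{HLMP}]
Let $(T_r,T_c)$ be a CZO with a noncommuting kernel.
\begin{itemize}
\item[i)] If it is dyadic and $f\in L_1(\A)$, then
$$\inf_{f=f_r+f_c}\|T_rf_r\|_{1,\infty}+\|T_cf_c\|_{1,\infty}\lesssim\|f\|_1.$$
\item[ii)] If it is generic and $f\in\Hone(\A)$, then
$$\inf_{f=f_r+f_c}\|T_rf_r\|_1+\|T_cf_c\|_1\lesssim\|f\|_{\Hone(\A)}.$$
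\end{itemize}
\end{TheoA}

The hard part is i), and the proof in \cite{HLMP} is the only one we know of.
It starts from Parcet's four-term Calder\'on-Zygmund decomposition. Cuculescu's
projections are not monotone in the height, so it takes infinite meets of them
and defines $f_r,f_c$ by triangular truncations which vary with the martingale
difference, a device of Randrianantoanina \cite{Ra1,Ra2}. It then computes the
martingale differences of three error terms. For Haar shifts it also needs a
dilation lemma and a splitting into three ranges of scales.

We replace all of this by one step, repeated. Stopping a positive function
gives another positive function with the same integral, which can be stopped
again. Halving the height each time, we obtain for $\|f\|_1=1$
$$f=\sum_j(a_j+a_j^*),\qquad\|a_j\|_2^2\lesssim2^j,$$
where $a_j$ is a column atom whose support has trace $\lesssim2^{-j}$. The
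$L_2$ bound costs nothing, because $a_j$ is cut from a function that has
already been stopped. Projections from different steps are never compared. At
level $\lambda$, the atoms with $2^j\le\lambda$ are estimated in $L_2$, and the
others are discarded because their supports are small. Section \ref{Dec} and
Paragraph \ref{Dyadic} contain the complete proof of i).

The same decomposition reaches beyond the dyadic classes.

\begin{TheoB}
The inequality in Theorem \emph{Ai)} holds for every generic CZO with
$\sum_{i\ge1}\omega_i<\infty$. For Haar shifts it holds with constant
$C_n(1+s^2)$.
\end{TheoB}

Standard kernels with H\"older exponent $\gamma>0$ satisfy
$\omega_i\lesssim2^{-\gamma i}$, so this solves \cite[Problem 1]{HLMP} for them.
When $k$ is scalar we have $T_r=T_c$ and recover Parcet's theorem. The constant
obtained in \cite{HLMP} for Haar shifts is of order $2^{ns}$.

Now let $(\A,\varphi)$ be any semifinite von Neumann algebra with a weak-$*$
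dense filtration $(\A_k)_{k\ge1}$ and trace preserving conditional expectations
$\E_k$. Put $\E_0=0$ and $\Delta_k=\E_k-\E_{k-1}$. The filtration is
\emph{regular} if there is $\kappa\ge1$ with $\E_kx\le\kappa\,\E_{k-1}x$ for all
$x\ge0$ and $k\ge2$. Consider
\begin{itemize}
\item[\textbf{a)}] \textbf{Martingale transforms}
$M^c_\xi f=\sum_k\xi_{k-1}\Delta_k(f)$, with $(\xi_k)$ adapted and uniformly
bounded.
\item[\textbf{b)}] \textbf{Paraproducts}
$\Pi^c_\rho f=\sum_k\Delta_k(\rho)\E_{k-1}(f)$.
\end{itemize}
Reversing the products defines $M^r_\xi$ and $\Pi^r_\rho$.

\begin{TheoC}[\cite{HLMP}]
Let $(T_r,T_c)$ be a pair of martingale transforms or of $L_2$-bounded
paraproducts. Then the inequality in Theorem \emph{Aii)} holds. If the
filtration is regular, so does the inequality in Theorem \emph{Ai)}.
\end{TheoC}

Theorems A and C contain the estimates at $p=1$ from the main theorems of
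\cite{HLMP}. We do not revisit the estimates for $p>1$, which are derived there
by interpolation and duality.

Several of our ingredients are known. The stopping projections are Cuculescu's
\cite{Cu}. The stopped function is the diagonal good part in \cite{Pa,CCP}; its
martingale differences appear in the Gundy decomposition of \cite{PR} and are
used in \cite{HLMP}. Producing atoms from the heights $2^j$ is classical
\cite{We}, and \cite{CRX,RWZ} contain noncommutative atomic decompositions of
Hardy spaces. Our way of summing over the heights follows the treatment of weak
$H^1$ by Fefferman and Soria \cite{FS}. What we believe to be new is to iterate
the noncommutative stopping on its own output, as a replacement for triangular
truncations. We claim no new idea for the $\Hone$ estimates. They are proved
here directly, without the atomic, Davis and John-Nirenberg theorems quoted in
\cite{HLMP}, by a factorization as in \cite{JP,HJP,CRX}; see also \cite{CR}. Only
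basic noncommutative integration \cite{FK} is assumed.

\section{Row/column decomposition}\label{Dec}

Let $\Q_k$ be the set of dyadic cubes of side $2^{-k}$, and let $Q^{(i)}$ be the
$i$-th dyadic ancestor of $Q$. The functions in $\A$ which are constant on the
cubes of $\Q_k$ form an algebra $\A_k$, with conditional expectation $\E_k$. We
put $\Delta_k=\E_k-\E_{k-1}$, $f_k=\E_kf$ and $df_k=\Delta_kf$. Note that
$f_k\le2^nf_{k-1}$ when $f\ge0$. Let $\St$ be the space of finite sums
$\sum1_Qx_Q$ with $Q$ dyadic and $x_Q\in\M\cap L_1(\M)$, and let $\St_+$ be its
positive cone.

Write $\varphi\{|x|>\lambda\}$ for the trace of $\chi_{(\lambda,\infty)}(|x|)$,
so that $\|x\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\varphi\{|x|>\lambda\}$. We
shall use Chebyshev's inequality and the standard estimate
\begin{equation}\label{sub}
\varphi\{|x+y|>\lambda+\mu\}\le\varphi\{|x|>\lambda\}+\varphi\{|y|>\mu\}
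\qquad(\lambda,\mu\ge0).
\end{equation}
In particular, the \emph{rank} $\rk x=\varphi\{|x|>0\}$ is subadditive. It also
satisfies $\rk(xe)\le\varphi(e)$ for every projection $e$.

We call $a\in\St$ an \emph{atom of width $\sigma$} if there are finitely many
pairwise orthogonal projections $p_k\in\A_k$ such that
$$a=\sum_kap_k,\qquad\E_k(ap_k)=0,\qquad\sum_k\varphi(p_k)\le\sigma.$$

\begin{lemma}\label{Stop}
Given $f\in\St_+$ and $\lambda>0$, we can write $f=g+a+a^*$, where
\begin{itemize}
\item[i)] $g\in\St_+$, $g\le2^n\lambda$ and $\|g\|_1=\|f\|_1$,
\item[ii)] $a$ is an atom of width $\|f\|_1/\lambda$ and $\|a\|_2\le\|f\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\|f_k\|_\infty\to0$ as $k\to-\infty$, there are $m<N$ with
$f_m\le\lambda$ and $f_N=f$. Put $q_{m-1}=\1$ and, for $m\le k\le N$, define
projections in $\A_k$ by
$$p_k=\chi_{(\lambda,\infty)}(q_{k-1}f_kq_{k-1}),\qquad q_k=q_{k-1}-p_k.$$
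Then $p_k\le q_{k-1}$, and the spectral theorem gives
$$q_{k-1}f_kq_{k-1}=p_kf_kp_k+q_kf_kq_k,\qquad
p_kf_kp_k\ge\lambda p_k,\qquad q_kf_kq_k\le\lambda q_k.$$
Moreover $p_m=0$, and for $k>m$ we have
$p_kf_kp_k\le2^np_kf_{k-1}p_k\le2^n\lambda p_k$. By the identity just displayed,
the following sum telescopes:
\begin{equation}\label{g}
g:=f_m+\sum_{k=m+1}^Nq_{k-1}df_kq_{k-1}=q_Nfq_N+\sum_{k=m}^Np_kf_kp_k.
\end{equation}
The first expression shows that $g\in\St$ and $\varphi(g)=\varphi(f)$. The
second is block diagonal and shows that $\lambda\sum_kp_k\le g\le2^n\lambda$.
This proves i), and also $\sum_k\varphi(p_k)\le\|f\|_1/\lambda$. Now set
$$a=\frac12\sum_{k=m+1}^N(\1+q_{k-1})\,df_k\,(\1-q_{k-1}).$$
Then $a+a^*=\sum_{k>m}(df_k-q_{k-1}df_kq_{k-1})=f-g$. The $k$-th term of $a$ is
a $k$-th martingale difference of $L_2$ norm at most $\|df_k\|_2$, so
$\|a\|_2\le\|f\|_2$. Finally, $\1-q_{k-1}=\sum_{i<k}p_i$. Hence
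$a=\sum_iap_i$, and $ap_i=\frac12\sum_{k>i}(\1+q_{k-1})df_kp_i$ is annihilated
by $\E_i$.
\end{proof}

\begin{lemma}\label{Iterate}
Let $f\in\St_+$ with $\|f\|_1=1$. There are $J\in\Z$ and atoms $(a_j)_{j\le J}$,
with $a_j$ of width $2^{1-j}$ and $\|a_j\|_2^2\le2^{n+j}$, such that
$$f=F+F^*\quad\text{for}\quad F=\sum_{j\le J}a_j.$$
The series converges in $L_2(\A)$ and $\|F\|_2\le5\|f\|_2$.
\end{lemma}

\begin{proof}
Let $J$ be the least integer with $\|f\|_2^2\le2^{n+J}$, and put $g_J=f$. For
$j=J,J-1,\dots$ apply Lemma \ref{Stop} to $g_j$ at height $2^{j-1}$, obtaining
$$g_j=g_{j-1}+a_j+a_j^*.$$
Every $g_j$ has $\|g_j\|_1=1$, and $g_j\le2^{n+j}$ for $j<J$. Therefore
$\|a_j\|_2^2\le\|g_j\|_2^2\le2^{n+j}$ for all $j\le J$. Thus $g_j\to0$ in $L_2$
as $j\to-\infty$, and summing a geometric series gives
\begin{equation}\label{low}
\Big\|\sum_{2^j\le\lambda}a_j\Big\|_2^2\le12\cdot2^n\lambda\qquad(\lambda>0).
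\end{equation}
With $\lambda=2^J$ this yields $\|F\|_2^2\le24\|f\|_2^2$.
\end{proof}

The map $f\mapsto T_r(f^*)^*$ is a column operator with kernel $k(x,y)^*$, and
it lies in the same class as $T_c$. So the weak type inequalities for
$f\in\St_+$ will follow, with $f_c=F$ and $f_r=F^*$, once we prove
\begin{equation}\label{goal}
\|TF\|_{1,\infty}\le C_T\quad\text{for each column operator $T$ in the class.}
\end{equation}

The passage to $L_1(\A)$ is by density, as in \cite{HLMP}. Approximate
$f\in L_1(\A)$ rapidly by elements of $\St$ and split each increment into four
positive parts. This gives $f=\sum_{\nu\ge1}c_\nu f^\nu$ with $f^\nu\in\St_+$,
$\|f^\nu\|_1=1$ and $\sum_\nu2^\nu|c_\nu|\lesssim\|f\|_1$. Put
$$f_c=\sum_\nu c_\nu F^\nu,\qquad f_r=\sum_\nu c_\nu(F^\nu)^*.$$
By \eqref{sub} we have
$\|\sum_\nu x_\nu\|_{1,\infty}\le\sum_\nu2^\nu\|x_\nu\|_{1,\infty}$. So
\eqref{goal} shows that $\sum_\nu c_\nu TF^\nu$ converges in $L_{1,\infty}(\A)$,
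with quasi-norm $\lesssim C_T\|f\|_1$. If $f\in L_1\cap L_2$, we approximate in
both norms at once, so that $\sum_\nu|c_\nu|\|f^\nu\|_2<\infty$. Then
$f_r,f_c\in L_2(\A)$ and this series equals $Tf_c$. For the remaining $f$, the
series for $f_r$ and $f_c$ converge in $L_{1,\infty}(\A)$, because the identity
map is perfect dyadic. The operators, given a priori only on $L_2(\A)$, are then
applied to these series term by term. In both cases the decomposition does not
depend on the operator.

\section{Proof of Theorems A and B}

Throughout, $T$ is a column operator and $\|T\|$ is its norm on $L_2(\A)$. Given
an atom $a$ of width $\sigma$, write $p_k=\sum_{Q\in\Q_k}1_Qp_Q$ and put
$a_Q=1_Qap_k$ for $Q\in\Q_k$. Then $a$ is the finite orthogonal sum of the
$a_Q$, and
\begin{equation}\label{pieces}
\operatorname{supp}a_Q\subset\overline Q,\qquad\int a_Q=0,\qquad a_Q=a_Qp_Q,
\qquad\sum_Q|Q|\,\tau(p_Q)\le\sigma.
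\end{equation}

\subsection{Perfect dyadic CZO's and Haar shifts}\label{Dyadic}

We treat both classes together, with $s=0$ in the perfect dyadic case.

\begin{proof}[Proof of Theorem Ai)]
If $b$ vanishes outside a dyadic cube $Q$ and has mean zero, then $Tb$ vanishes
outside $Q^{(s)}$. For a perfect dyadic kernel this holds because $k(x,\cdot)$
is constant on $Q$ when $x\notin Q$. For a Haar shift, $\int bh_S=0$ unless
$S\subset Q$, and then $R\subset S^{(s)}\subset Q^{(s)}$.

By \eqref{pieces} and modularity, $Ta_Q=(Ta_Q)1_{Q^{(s)}}p_Q$. Hence
$\rk(Ta)\le2^{ns}\sigma$ for every atom $a$ of width $\sigma$. Now \eqref{sub}
and \eqref{low} give, for every $\lambda>0$,
\begin{equation}\label{weak}
\begin{aligned}
\varphi\{|TF|>\lambda\}
&\le\frac1{\lambda^2}\Big\|T\sum_{2^j\le\lambda}a_j\Big\|_2^2
+\sum_{2^j>\lambda}\rk(Ta_j)\\
&\le\frac{12\cdot2^n\|T\|^2+4\cdot2^{ns}}{\lambda}.
\end{aligned}
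\end{equation}
This is \eqref{goal}.
\end{proof}

\subsection{Hardy space estimates}\label{Hardy}

The space $\Hone^c(\A)$ is the completion of the finite $L_1$-martingales in the
norm $\|(\sum_k|df_k|^2)^{1/2}\|_1$. Taking adjoints defines $\Hone^r(\A)$, and
$\Hone(\A)=\Hone^r(\A)+\Hone^c(\A)$. It is therefore enough to show that column
operators map $\Hone^c(\A)$ to $L_1(\A)$. The next lemma is valid for any
filtration. Its trace inequality goes back to \cite{PX}.

\begin{lemma}\label{Test}
Suppose that, for every $k$,
\begin{itemize}
\item[i)] $\|T(yz)\|_1\le C\|y\|_2\|z\|_2$ when $y\in L_2$, $\E_ky=0$ and
$z\in\A_k\cap L_2$,
\item[ii)] $\|T\Delta_kx\|_1\le C\|x\|_1$ when $x\in\A_k\cap L_1$.
\end{itemize}
Then $\|Tf\|_1\le3C\|f\|_{\Hone^c}$.
\end{lemma}

\begin{proof}
By density we may take $f$ to be a finite sum of bounded, integrable martingale
differences. Let $S_k=(\sum_{i\le k}|df_i|^2)^{1/2}$. The polar decomposition of
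the column with entries $df_k$ and $S_{k-1}$ provides $u_k,v_k\in\A_k$ with
$$df_k=u_kS_k,\qquad S_{k-1}=v_kS_k,\qquad u_k^*u_k+v_k^*v_k\le\1.$$
Expanding $\varphi((\1-v_k)S_k(\1-v_k)^*)\ge0$, we find
$$\varphi(u_kS_ku_k^*)\le\varphi(S_k)-\varphi(v_kS_kv_k^*)
\le2\varphi(S_k-S_{k-1}).$$
The square root is operator monotone, so we may define
$z_i=(S_i-S_{i-1})^{1/2}\in\A_i$, and $\sum_i\|z_i\|_2^2=\|f\|_{\Hone^c}$.
Substituting $S_k=\sum_{i\le k}z_i^2$ into $f=\sum_k\Delta_k(u_kS_k)$ gives
$$f=\sum_i\Delta_i(u_iz_i^2)+\sum_iy_iz_i,\qquad
y_i=\sum_{k>i}\Delta_k(u_kz_i).$$
Here $\sum_i\|u_iz_i^2\|_1\le\|f\|_{\Hone^c}$, $\E_iy_i=0$ and
$$\sum_i\|y_i\|_2^2\le\sum_k\sum_{i<k}\varphi(u_kz_i^2u_k^*)
\le\sum_k\varphi(u_kS_ku_k^*)\le2\|f\|_{\Hone^c}.$$
Apply ii) to the first sum, and i) with Cauchy-Schwarz to the second.
\end{proof}

\begin{proof}[Proof of Theorem Aii)]
Let $b\in L_2(\A)$ vanish outside $Q$ and have mean zero, and let
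$u\in\M\cap L_2(\M)$. Outside $2Q$ we have
$Tb(x)=\int_Q(k(x,y)-k(x,c_Q))b(y)\,dy$. By Fubini and Cauchy-Schwarz, the
integral of $\|Tb(x)\|_{L_2(\M)}$ over $\R^n\setminus2^iQ$ is at most
$\omega_i|Q|^{1/2}\|b\|_2$. Since $T(bu)=T(b)u$, H\"older's inequality gives
\begin{equation}\label{tail}
\big\|1_{\R^n\setminus2^iQ}\,T(bu)\big\|_1\le\omega_i\|b\|_2\|1_Qu\|_2
\qquad(i\ge1).
\end{equation}
Also $\|1_{2Q}T(bu)\|_1\le\|Tb\|_2\|1_{2Q}u\|_2$. Therefore
\begin{equation}\label{cube}
\|T(bu)\|_1\le C\|b\|_2\|1_Qu\|_2,\qquad C=2^{n/2}\|T\|+\omega_1.
\end{equation}
Summing \eqref{cube} over $Q\in\Q_k$ with Cauchy-Schwarz gives condition i) of
Lemma \ref{Test}. For ii) it suffices to consider $x=1_Qw$ with $Q\in\Q_k$ and
$w\in\M\cap L_1(\M)$. Factor $w=vu$ with $\|v\|_2^2=\|u\|_2^2=\|w\|_1$. Then
$\Delta_kx=bu$ for $b=(1_Q-2^{-n}1_{Q^{(1)}})v$, and \eqref{cube} on the cube
$Q^{(1)}$ gives $\|T\Delta_kx\|_1\le2^{n/2}C\|x\|_1$.
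\end{proof}

\subsection{Weak type for generic CZO's}

The operator now spreads the support of an atom. We compensate by dilating the
cubes of $a_j$ more and more as $j$ grows.

\begin{proof}[Proof of Theorem B]
Given an atom $a$ of width $\sigma$ and $i\ge1$, write $Ta=X+Y$ with
$X=\sum_Q1_{2^iQ}Ta_Q$. By \eqref{pieces}, and by \eqref{tail} with $b=a_Q$ and
$u=p_Q$,
$$\rk X\le2^{ni}\sigma,\qquad
\|Y\|_1\le\omega_i\sum_Q\|a_Q\|_2\big(|Q|\tau(p_Q)\big)^{1/2}
\le\omega_i\,\sigma^{1/2}\|a\|_2.$$
Let $2^\ell\le\lambda<2^{\ell+1}$. For $j>\ell$, split $Ta_j=X_j+Y_j$ in this
way with $i=\lceil(j-\ell)/(2n)\rceil$. Then $2^{ni}\le2^{n+(j-\ell)/2}$, and
each value of $i$ occurs at most $2n$ times. Hence
$$\sum_{j>\ell}\rk X_j\le\frac{10\cdot2^n}{\lambda},\qquad
\sum_{j>\ell}\|Y_j\|_1\le2n\,2^{(n+1)/2}\sum_{i\ge1}\omega_i.$$
Together with \eqref{sub} and \eqref{low}, this proves \eqref{goal}:
$$\lambda\,\varphi\{|TF|>2\lambda\}
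\le12\cdot2^n\|T\|^2+10\cdot2^n+2n\,2^{(n+1)/2}\sum_{i\ge1}\omega_i.$$

For a Haar shift, let $T_P$ be the part of $T$ indexed by the cube $P$. Its
kernel has norm at most $|P|^{-1}1_{P\times P}$. So the $T_P$ are contractions
on $L_2$ with orthogonal ranges and orthogonal initial spaces, and $\|T\|\le1$.
If $b$ vanishes outside $Q$ and has mean zero, only the cubes $P$ with
$Q^{(i)}\subsetneq P\subset Q^{(s)}$ contribute to $Tb$ outside $Q^{(i)}$. For
each of them, $\int\|T_Pb(x)\|_{L_2(\M)}\,dx\le|Q|^{1/2}\|b\|_2$. Thus
\eqref{tail} holds with $Q^{(i)}$ in place of $2^iQ$ and $(s-i)_+$ in place of
$\omega_i$. The argument above applies, and $\sum_{i\ge1}(s-i)_+\le s^2$.
\end{proof}

\section{Proof of Theorem C}

Now $(\A_k)_{k\ge1}$ is a general filtration and
$\St=\bigcup_N\A_N\cap L_1(\A)$. Taking adjoints turns $M^r_\xi$ and
$\Pi^r_\rho$ into $M^c_{\xi^*}$ and $\Pi^c_{\rho^*}$, so let $T$ be $M^c_\xi$ or
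$\Pi^c_\rho$. If $\E_ky=0$ and $z\in\A_k$, then $\E_i(yz)=\E_i(y)z$ for every
$i$, both sides being zero when $i\le k$. Consequently
\begin{equation}\label{local}
T(yz)=T(y)z\qquad(y\in L_2(\A),\ \E_ky=0,\ z\in\A_k).
\end{equation}

\begin{proof}[Proof of Theorem C: Hardy space inequalities]
We check the conditions of Lemma \ref{Test}. Condition i) follows from
\eqref{local} and H\"older's inequality. Condition ii) is clear for martingale
transforms. For paraproducts, factor $\Delta_kx=yz$ in $\A_k$ with
$\|y\|_2^2=\|z\|_2^2=\|\Delta_kx\|_1$. Then
$$T\Delta_kx=\sum_{i>k}\Delta_i(\rho)\,yz=\big(Ty-\E_kTy\big)z,$$
so $\|T\Delta_kx\|_1\le\|T\|\|\Delta_kx\|_1\le2\|T\|\|x\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem C: weak type inequalities]
Run the proof of Lemma \ref{Stop} with $m=1$ and with $\kappa$ in place of
$2^n$. The only change is that $p_1$ may be nonzero, so the block
$w=p_1f_1p_1$ in \eqref{g} need not be bounded by $\kappa\lambda$. Removing it
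from $g$ gives
$$f=w+g+a+a^*,\qquad w\in\A_1,\qquad0\le g\le\kappa\lambda,\qquad
\|g\|_1\le\|f\|_1,$$
where $a$ is as before and $\E_1a=0$. For $f\in\St_+$ with $\|f\|_1=1$, iterate
as in Lemma \ref{Iterate}. The atoms $a_j$ obey the same bounds, with $\kappa$
for $2^n$, and $f-F-F^*$ lies in $L_2(\A_1)$. Applying $\E_1$ shows that it
equals $f_1$. We take
$$f_c=f_1+F,\qquad f_r=F^*.$$
Condition ii) of Lemma \ref{Test} with $k=1$ gives $\|Tf_1\|_1\lesssim1$. For an
atom $a$ of width $\sigma$, \eqref{local} gives $Ta=\sum_kT(ap_k)p_k$, whence
$\rk(Ta)\le\sigma$. So \eqref{weak} holds with $s=0$ and $\kappa$ for $2^n$.
General $f\in L_1(\A)$ are handled as at the end of Section \ref{Dec}.
\end{proof}

\section*{Appendix. Open problems}

\subsection*{A.1. Smoothness and complexity}
In the proof of Theorem B, the product of $\|a_j\|_2$ and the square root of the
width of $a_j$ is bounded in $j$, but we have no decay for it. Summability over
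the heights must therefore come from the kernel.

\smallskip
\noindent\textbf{Problem 1.} Does Theorem B hold under $\omega_1<\infty$ alone?
For scalar convolution kernels, see \cite{HWWX}.

\smallskip
\noindent\textbf{Problem 2.} Can the bound $1+s^2$ for Haar shifts be lowered to
$1+s$, as in the commutative case?

\subsection*{A.2. Regularity}
Regularity of the filtration is used once, to bound the blocks $p_kf_kp_k$ in
\eqref{g}. Whether it can be dropped from Theorem C is \cite[Problem 6]{HLMP},
which we have not addressed.

\end{document}
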